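\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\tY}{\widetilde Y}
\newcommand{\hX}{\widehat X}
\newcommand{\bM}{\overline M}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ram}{Ram}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{dimcount}{Dimension count}
\newtheorem*{freecurves}{Free curves}
\newtheorem*{smoothing}{Smoothing}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
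\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem*{warning}{Warning}

\title{LENGTH AND DISCREPANCY\\ OF LOG CONTRACTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The exceptional locus $E$ of a birational contraction $f:X\to Z$ cannot be too small when $-(K+B)$ is nef over $Z$. Let $n=\dim X$, and let $d$ be the least dimension of a component of $E$. Let $l$ be the length of $f$, and $a$ the minimal log discrepancy of $(X,B)$ in $E$. The known estimates include:
\begin{description}
\item{(1)} the Ionescu--Wi\'sniewski inequality $\dim E+\dim F\ge n+l-1$ for a nontrivial fibre $F$ of an extremal contraction of a nonsingular variety \cite{Io,W};
\item{(2)} Benveniste's bound $l<1$ for flipping curves on terminal $3$-folds \cite{Be};
\item{(3)} Kawamata's bound for the length on singular varieties \cite{Ka}, and its optimal form $l\le\dim F+1$, due to Jovinelly, Lehmann and Riedl \cite{JLR};
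\item{(4)} the bounds of Fujino and Sato for toric birational contractions \cite{FS}; and
\item{(5)} Shokurov's inequality $d\ge a-1$ for projective $f$ \cite[Conjecture~1]{Sh}.
\end{description}
The main theorem of \cite{Sh} deduces (5) from two hypotheses: log flips exist, and the minimal log discrepancy of a point is at most its codimension. The first was proved in \cite{BCHM,Bi,HX}, and the second in a recent preprint of Landi \cite{La}.

If $X$ is nonsingular and $B=0$, then $a=n-\dim E$, so (1) reads $\dim F\ge a+l-1$. On singular varieties, (3) and (5) each keep only one of the terms $a$ and $l$. Shokurov raised the question of a relation between them \cite[before Example~3]{Sh}. He also asked whether (5) holds without projectivity \cite[Question~1]{Sh}. We answer both questions. For log canonical pairs in any dimension we prove
$$
d\ge a+l-1
$$
when $-(K+B)$ is ample over $Z$, and also when it is only nef, $f$ is only proper, and $a>0$. Thus (5) holds for all proper $f$. The Theorem below is more precise: it applies at every point of $E$, with the local dimension of the fibre in place of $d$. It is sharp for every fibre dimension and every possible value of $a$. We do not treat the nonsingularity assertion (NSN) of \cite[Conjecture~1]{Sh}.

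The proof does not use (1)--(5) or \cite{La}. It counts parameters of small holomorphic curves on another model of $X$. The parameter spaces are those of Drinfeld \cite{Dr}, and the count follows \cite{DL,ELM}. Li and Zhou \cite{LZ} related minimal log discrepancies to dimensions of spaces of curves in the case of isolated cone singularities. The one recent result on which we depend is a theorem from a preprint of Z.~Xu \cite{Xu}, stated below, which builds on work of Chen and Tseng \cite{CT1,CT2}. Our Smoothing lemma is a local version of Xu's method of descending curves along a minimal model program. We work over $\C$. A list of notation is given at the end.

\medskip

We begin with the tools. Let $Y$ be an affine $\Q$-factorial klt variety of dimension $n$. Let $\Sigma\subset Y$ be a closed subset of codimension $\ge2$ that contains the singular locus. We make three choices.
\begin{itemize}
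\item Take a finite morphism $u=(u_1,\dots,u_n):Y\to\A^n$ and a regular function $v$ that generates $\C(Y)$ over $\C(u)$. Let $p_0(u,v)$ be its monic minimal polynomial. Put
$$
p=g(u)\,p_0,\qquad \delta=\partial p/\partial v,
$$
where $g\ne0$ is a polynomial such that $\delta$ vanishes on $\Sigma$. By the choice of $g$, we can make $\delta$ vanish on any given proper closed subset. The map $(u,v)$ identifies $\{\delta\ne0\}\subset Y$ with $\{p=0,\ \delta\ne0\}\subset\A^{n+1}$, and $u$ is \'etale there. Also $\delta\,\cO(Y)\subset\C[u,v]$.

\item Take a blow-up $\pi:\tY\to Y$ of an ideal $\mathfrak b$ containing a power of $\delta$, such that $\tY$ is nonsingular and the components $D_j$ of $\pi^*\dv\delta$ have simple normal crossings (snc). Let $\Ram$ be the ramification divisor of $u$. Write $\pi^*\Ram=\sum\rho_jD_j$ and $a_j=a(Y,0,D_j)$. The divisor of $du_1\wedge\dots\wedge du_n$ on $\tY$ is then $\sum(a_j+\rho_j-1)D_j$.

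\item Take an integer $r\ge4$ with $\delta^{r-4}\in\mathfrak b$ and $r\ge a_j+\rho_j$ for all $j$.
\end{itemize}

\begin{definition}
An \emph{arc} is a germ of a holomorphic map $\gamma:(\C,\tau)\to Y$ with $\delta\circ\gamma\not\equiv0$. Its \emph{contact vector} $\nu=(\nu_j)$ consists of the contact orders of its lift to $\tY$ with the $D_j$. Put
$$
a(\nu)=\sum\nu_ja_j,\qquad \rho(\nu)=\sum\nu_j\rho_j .
$$
A \emph{multiarc} is a finite collection of arcs at distinct points $\tau$ of the $t$-line. Its \emph{class} is the triple
$$
[\gamma]=\bigl(q,\ u\circ\gamma\bmod q^r,\ v\circ\gamma\bmod q^{r-1}\bigr),
\qquad q=\prod_\tau(t-\tau)^{\ord_\tau\delta\circ\gamma}.
$$
Arcs on which $\delta$ does not vanish are disregarded. Let $M_\mu$ be the reduced scheme of all triples $(q,u\bmod q^r,v\bmod q^{r-1})$, with $q$ monic of degree $\mu$, such that
$$
\delta(u,v)=qw\ \text{ with $w$ prime to $q$},\qquad q^r\mid p(u,v).
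$$
\end{definition}

These conditions do not depend on the polynomial representatives of $u$ and $v$, and the class of any multiarc satisfies them. Using representatives of degrees $<r\mu$ and $<(r-1)\mu$, we regard $M_\mu$ as a locally closed subset of an affine space.

\begin{lemma}[cf.\ \cite{Dr}]\label{model}
\
\begin{enumerate}
\item There is an \'etale morphism $\cC\to M_\mu\times\A^1$, which is an isomorphism over $\{q=0\}$, and a morphism $\ev:\cC\to Y$ with $\delta\circ\ev=q\cdot(\text{unit})$. The fibre of $\cC$ over $m\in M_\mu$ gives a multiarc of class $m$. There are only finitely many classes with given $(q,u)$.
\item The class of an arc determines its centre on $\tY$ and its contact vector. The sum $\rho(m)$ of the numbers $\rho(\nu)$ over the arcs of $m$ is locally constant on $M_\mu$.
\item In a holomorphic deformation of an arc, the class of the multiarc at the nearby zeros of $\delta$ varies holomorphically. If $q=q_1q_2$ with coprime factors of degrees $\mu_1,\mu_2$, then restriction identifies $M_\mu$ with $M_{\mu_1}\times M_{\mu_2}$, analytically near the given class.
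\end{enumerate}
\end{lemma}

\begin{proof}
Write $p(u,v)=q^rh$. With a new variable $\xi$ we have
$$
p(u,v+q^{r-1}\xi)=q^r\bigl(h+w\xi+q^{r-2}\xi^2h_1\bigr)
$$
for a polynomial $h_1$. Let $\cC\subset M_\mu\times\A^1_t\times\A^1_\xi$ be the locus where the second factor vanishes and its $\xi$-derivative does not. This derivative equals $\delta(u,v+q^{r-1}\xi)/q$. Over $\{q=0\}$ the locus is given by $\xi=-h/w$.

The pair $(u,v+q^{r-1}\xi)$ maps $\cC\setminus\{q=0\}$ to $Y$. On each fibre this map extends across $q=0$, because $Y$ is finite over $\A^n$. So for $b\in\cO(Y)$, the polynomial $\delta b\in\C[u,v]$ is divisible by $q$ on each fibre. Since $\{q=0\}$ is finite and flat over the reduced scheme $M_\mu$, it is divisible by $q$ on $\cC$. This defines $\ev$. Given $(q,u)$, the germ of $v\circ\ev$ at each zero of $q$ is a root of $p_0(u(t),\cdot)$, so there are finitely many possibilities. This proves 1.

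Consider two arcs at $t=0$ with the same class. Every regular function on $Y$ is a polynomial in $u,v$ divided by $\delta$. Hence the arcs are congruent modulo $t^{(r-2)\mu}$. The ideal $\mathfrak b$ has order at most $(r-4)\mu$ on them, so their lifts to $\tY$ are congruent modulo $t^{2\mu}$. As $\nu_j\le\mu$, the centres and contact vectors agree. A multiple of $\ev^*\Ram$ is a relative Cartier divisor, finite over $M_\mu$. Its degree is locally constant, which proves 2.

Statement 3 follows from Weierstrass preparation and division, and from the Chinese remainder theorem.
\end{proof}

\begin{definition}
Let $M^0_\mu\subset M_\mu$ be the open set of classes of multiarcs that miss $\Sigma$. Let $\bM_\mu$ be its closure. A multiarc is \emph{smoothable} if its class lies in $\bM_\mu$. The \emph{expected dimension} at $m\in M_\mu$ is
$$
\edim m=nr\mu-\rho(m).
$$
\end{definition}

By Lemma~\ref{model}, a multiarc is smoothable if and only if all its arcs are, and a limit of smoothable multiarcs is smoothable. The expected dimension is locally constant, and it is additive over the arcs of a multiarc.

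\begin{dimcount}
Let $M$ be an irreducible component of $\bM_\mu$, and let $\cC_M$ be the restriction of $\cC$ to $M$. Let $W\subset\{q=0\}\subset\cC_M$ be an irreducible subvariety. Then the arc at a general point of $W$ satisfies
$$
a(\nu)\le\codim_{\cC_M}W .
$$
\end{dimcount}

\begin{proof}
First we show that the classes of single arcs with a given contact vector $\nu\ne0$ form a set of dimension at most
\begin{equation}\label{stratum}
\edim{}+1-a(\nu).
\end{equation}
Let $\mu$ be the order of $\delta$ on these arcs. The jets modulo $t^{r\mu}$ of arcs on $\tY$ with contact vector $\nu$ form a nonsingular locally closed subset of the jet scheme. Its tangent space at the jet of $\tilde\gamma$ consists of the sections of $\tilde\gamma^*T_{\tY}(-\log\sum D_j)$ modulo $t^{r\mu}\tilde\gamma^*T_{\tY}$.

The differential of $u\circ\pi$ maps these sections onto a submodule of $\C[[t]]^n$ of colength $a(\nu)+\rho(\nu)\le r\mu$. Such a submodule contains $t^{r\mu}\C[[t]]^n$. So the map to the jets of $\A^n$ has rank $nr\mu-\rho(\nu)-a(\nu)$ everywhere, and its image has this dimension. The position $\tau$ adds one parameter. Now \eqref{stratum} follows from Lemma~\ref{model}.1.

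Next we show that $\bM_\mu$ has the expected dimension at every point. It suffices to consider $M_\mu^0$. An arc centred at a nonsingular point of $Y$ has $a(\nu)\ge1$ if $\nu\ne0$. Summing \eqref{stratum} over the arcs of a multiarc gives $\dim\le\edim$.

For the opposite inequality we may assume, by Lemma~\ref{model}.3, that $m\in M_\mu^0$ is the class of one arc at $t=0$. Choose analytic coordinates on $Y$ at its centre. In these coordinates, consider all polynomial maps of degree $<r\mu$ close to the Taylor polynomial of the arc. They depend on $nr\mu$ parameters, and taking classes maps them holomorphically to $M_\mu$. The tangent space to the fibre over $m$ lies in the kernel of the Jacobian matrix of $u$, acting on $(\C[t]/t^{r\mu})^n$. The determinant of this matrix has order $\rho(m)$. So the fibre has dimension at most $\rho(m)$, and $\dim_mM_\mu\ge\edim m$.

Finally, a point of $W$ is determined by the class of the arc at that point and the class of the remaining arcs. The latter is smoothable, so it varies in a set of at most the expected dimension. By \eqref{stratum}, the points of $W$ with contact vector $\nu$ form a set of dimension at most $\dim M+1-a(\nu)$. Only finitely many $\nu$ occur, and $\dim\cC_M=\dim M+1$.
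\end{proof}

Not every arc is smoothable. For example, an arc on $\C^2/\pm1$ that misses the singular point lifts to $\C^2$, and so does a limit of such arcs. To get enough smoothable arcs we use the following result. A morphism from $\PP^1$ to a nonsingular Deligne--Mumford stack is \emph{free} if it is nonconstant on the coarse space and the pull-back of the tangent bundle is globally generated.

\begin{freecurves}[{Z.~Xu \cite[Theorem~3.1]{Xu}}]
Let $(F,\Delta)$ be a projective dlt pair of positive dimension, with coefficients of the form $1-1/c$ or $1$. Suppose that $-(K_F+\Delta)$ is nef and big and that $\lfloor\Delta\rfloor$ is $\Q$-Cartier. Over the snc locus of $(F,\Delta)$, take the root of order $c$ along each component with coefficient $1-1/c$. Take roots of arbitrary prescribed orders along the components of $\lfloor\Delta\rfloor$. Then the resulting stack receives a free morphism from $\PP^1$. It can be chosen to miss any given closed subset of codimension $\ge2$.
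\end{freecurves}

\begin{smoothing}
There is an integer $m_0\ge1$ such that $\gamma(t^{m_0})$ is smoothable for every arc $\gamma$ at $t=0$.
\end{smoothing}

\begin{proof}
\emph{Step 1.} Let $D$ be the sum of the exceptional divisors of $\pi$. Over $Y$ we have $K_{\tY}+D\equiv G$, where $G=\sum a_jD_j$ is summed over these divisors and all $a_j>0$. For small $\varepsilon>0$ the pair $(\tY,D-\varepsilon G)$ is klt, and its log canonical divisor is numerically $(1-\varepsilon)G$. By \cite{BCHM} there is therefore a terminating $(K+D)$-minimal model program over $Y$. Its models $(V,D_V)$ are $\Q$-factorial and dlt. By the negativity lemma \cite[3.39]{KM}, it contracts every component of $D$.

Number these components $P_1,\dots,P_N$ in the order in which they are contracted. By descending induction we find integers $m_i\ge1$ with the following property.
\begin{description}
\item{$(*_i)$} An arc is smoothable if its lift is centred at a general point of $P_i$ and has contact order $m_i$ with $P_i$.
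\end{description}
Here ``general'' refers to a fixed dense open subset of $P_i$. So it does not matter on which model $P_i$ is taken.

\emph{Step 2.} Let $\gamma$ be an arc whose lift to one of the models is centred at an snc point of $(V,D_V)$. Suppose that, for each $P_i$ through this point, $(*_i)$ holds and the contact order is a multiple $k_im_i$ of $m_i$. We claim that $\gamma$ is smoothable.

Choose analytic coordinates in which these $P_i$ are coordinate hyperplanes. The corresponding coordinates of $\gamma$ are $t^{k_im_i}$ times units. Replace $t^{k_im_i}$ by $\prod_{k=1}^{k_i}(t-\varepsilon_{ik})^{m_i}$, and add small constants to the remaining coordinates.

For fixed $t$, evaluation is a submersion in the parameters wherever its value is outside $D_V$. The inverse image of $\Sigma$ has codimension $\ge2$ in $V\setminus D_V$, so almost all deformed curves miss it. For almost all parameters, the points $t=\varepsilon_{ik}$ are distinct. They map to general points of the $P_i$, since the other coordinates of each image can be varied independently. Thus $\gamma$ is a limit of multiarcs all of whose arcs are smoothable. This proves the claim.

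\emph{Step 3.} Suppose that $m_k$ is defined for $k>i$. Let $\varphi:V\to V'$ be the step that contracts $P=P_i$, so that $D_V=P+\sum_{k>i}P_k$. The divisor $P$ is normal, and $(K_V+D_V)|_P=K_P+\Delta$ with $(P,\Delta)$ dlt.

By the structure of dlt pairs in codimension two \cite[\S\S3.3, 4.1, 4.2]{Ko}, there is an open set $V^0\subset V$, with $P\setminus V^0$ of codimension $\ge2$ in $P$, whose points are of two kinds. Those of the first kind are snc points of $(V,D_V)$. Those of the second kind lie on $P$, and there the pair is analytically the product of a nonsingular germ with
$$
(\C^2,\{y_1=0\})/(\mathbb Z/c),
$$
where the group acts freely outside the origin. Along the locus of the second kind, $\Delta$ has coefficient $1-1/c$. The rest of $\Delta$ is the reduced $\Q$-Cartier divisor $(D_V-P)|_P$.

These quotient charts define a nonsingular Deligne--Mumford stack over $V^0$. Take its $m_k$-th root along each $P_k$, $k>i$, and call the result $\cV$. The reduced inverse image $\cP$ of $P$ is a nonsingular divisor. It is the root stack of $P\cap V^0$ along $\Delta$, with orders $c$ and $m_k$.

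Let $F$ be a connected component of a general fibre of $\varphi|_P$. The pair $(F,\Delta|_F)$ is a dlt log Fano pair of positive dimension, and Free curves applies to it. We get a free morphism $h$ from $\PP^1$ to the inverse image of $F$ in $\cP$. This inverse image has trivial normal bundle, so $h$ is free in $\cP$. Put
$$
m_i=-\deg h^*\cO(\cP).
$$
This is positive because $P$ is negative on the curves contracted by $\varphi$. The free deformations of $h$ have the same degree, and they pass through all points of a dense open subset of $P$. We shrink this subset so that $\cV=V$ near it.

\emph{Step 4.} Let $\gamma$ be an arc centred at such a point, with contact order $m_i$. Take $h$ through that point. Let $\cV'$ be the $m_i$-th root of $\cV$ along $\cP$, with root divisor $\cP'$. Then $\gamma$ lifts to an arc transversal to $\cP'$. Also $h$ lifts to $h':\PP^1\to\cP'$ with $h'^*\cO(\cP')=\cO(-1)$. The bundle $h'^*T_{\cV'}$ is an extension of $\cO(-1)$ by a globally generated bundle. Hence its $H^1$ vanishes.

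Let $S$ be the blow-up of the origin in $\operatorname{Spec}\C[[s,t]]$, with exceptional curve $C$. The divisor $s=0$ is the nodal curve $\operatorname{Spec}\C[[t]]\cup C$. Map it to $\cV'$ by $\gamma$ and $h'$. Since the first component is affine, the pull-back of $T_{\cV'}$ to this curve has $H^1=0$. So the map extends to all the thickenings $s^k=0$. By Grothendieck's existence theorem, applied to the graphs (see \cite{Ol} for stacks), it extends to $S$. By Artin approximation \cite[Theorem~1.12]{Ar}, we may replace it by a holomorphic map from a neighbourhood of $C$ in the blow-up of $\C^2$, congruent to it modulo a high power of $(s,t)$.

Since $\gamma$ is transversal to $\cP'$, the inverse image of $\cP'$ is $C+C'$, where $C'\ge0$ does not contain $C$. The equality $(C+C')\cdot C=-1$ gives $C'=0$ near $C$.

The composite map to the affine variety $Y$ contracts $C$. It therefore defines a holomorphic family $\gamma_s$ with $[\gamma_0]=[\gamma]$. For $s\ne0$ the lift of $\gamma_s$ lies in $V^0\setminus P$, where the pair is snc. Its contact orders with each $P_k$, $k>i$, are divisible by $m_k$, because it comes from $\cV$. By Step~2, $\gamma_s$ is smoothable. Hence so is $\gamma$, which proves $(*_i)$.

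To finish, let $m_0$ be a common multiple of the $m_i$, and apply Step~2 on $\tY$.
\end{proof}

We now turn to contractions. As in \cite{Sh}, we consider log pairs $(X/Z,B)$, with $B$ an $\R$-boundary, such that:
\begin{description}
\item{(BIR)} $f:X\to Z$ is a proper birational morphism of normal varieties; and
\item{(WLF)} $(X,B)$ is log canonical, and $L=-(K+B)$ is nef over $Z$.
\end{description}
Projectivity is not assumed. The exceptional locus $E$ is the union of the fibres of positive dimension. We fix a closed point $x\in E$, put $z=f(x)$, and assume one of the following:
\begin{description}
\item{(AMP)} $L$ is ample over $Z$; or
\item{(NLC)} no log canonical centre of $(X,B)$ through $x$ is contained in $E$.
\end{description}
Condition (NLC) holds at all points if $a>0$, in particular if $(X,B)$ is klt. All statements are local over $z$, so we take $Z$ affine.

The model in the next lemma plays the role that the flip plays in \cite{Sh}. For a model $Y$ over $Z$, define $B_Y$ by pulling $K+B$ back to a common resolution and pushing it forward to $K_Y+B_Y$.

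\begin{lemma}\label{other}
There are a $\Q$-factorial klt variety $Y$, projective and birational over $Z$, and a closed point $y\in Y$ such that:
\begin{enumerate}
\item $B_Y\ge0$; and
\item $(x,y)$ lies in the closure of the graph of $Y\dashrightarrow X$, and this map is not regular at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma:\hX\to X$ be a log resolution, projective over $Z$, and write $K_{\hX}+\widehat B=\sigma^*(K+B)$. We need an effective Weil divisor $H$ on $Z$ that passes through $z$ and whose birational transform $H_X$ misses $x$.

Under (AMP), let $H_X$ be a general very ample divisor and $H=f_*H_X$. Then $\sigma^*H_X$ is the birational transform $\widehat H$ of $H$.

Under (NLC), let $H$ be the polar divisor on $Z$ of a function in $\cO_{X,x}\setminus\cO_{Z,z}$. At the generic point of a log canonical centre through $x$, this function is regular and $f$ is an isomorphism. So $H$ does not contain the image of such a centre. Choose $\psi\in\cO(Z)$ with $\dv\psi\ge H$ that does not vanish identically on any of these finitely many images. Choose $\hX$ so that $\widehat B$, $\dv\psi$ and the divisors exceptional over $Z$ together have snc support.

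In both cases, write the sum of the components of $\widehat B$ with coefficient $1$ as $S'+S''$. Here $S''$ consists of those whose centre on $X$ contains $x$. Let $N$ be an effective $\Q$-divisor whose components are exactly the divisors exceptional over $Z$ that are not in $S'+S''$. Choose it so that $\widehat B+N$ has coefficients in $[0,1)$ along them. Put
$$
T=\varepsilon'S'+\varepsilon\widehat H+\varepsilon''S'',
\qquad 1\gg\varepsilon'\gg\varepsilon\gg\varepsilon''>0,
$$
with rational coefficients. Then $N-T\sim_\R K_{\hX}+\Delta+L'$, where
$$
\begin{array}{lll}
\Delta=\widehat B+N-\varepsilon'S'-\varepsilon''S'', & L'=\sigma^*(L-\varepsilon H_X) & \text{under (AMP)},\\[2pt]
\Delta=\widehat B+N-T+\varepsilon\dv\psi, & L'=\sigma^*L & \text{under (NLC)}.
\end{array}
$$
In either case $(\hX,\Delta)$ is klt. In the second case this uses that $\psi$ has order $0$ along $S''$. The divisor $L'$ is nef and big over $Z$, so it can be absorbed into a big klt boundary.

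By \cite{BCHM}, a minimal model program gives a $\Q$-factorial klt model $Y$ on which $N_Y-T_Y$ is semiample over $Z$. By the negativity lemma, $T_Y-N_Y\ge0$. Hence $N_Y=0$. So every divisor of $Y$ that is exceptional over $Z$ has coefficient $1$ in $B_Y$. This proves 1.

To prove 2, fix the following data, none of which depends on $\varepsilon''$:
\begin{itemize}
\item a divisorial valuation $\omega$ whose centre on $X$ is $x$;
\item a closed point $\hat z\in\widehat H$ over $z$; and
\item a nonzero $b\in\cO_{X,x}$ that vanishes on the centres of the components of $S''$.
\end{itemize}
By Izumi's theorem \cite{Re}, any two divisorial valuations centred at a normal point are linearly comparable. So $\ord_{\hat z}\le c\,\omega$ on $\cO_{Z,z}$ for a constant $c$.

Let $y$ be a closed point of the centre of $\omega$ on $Y$. Then $(x,y)$ lies in the closure of the graph. Suppose that $Y\dashrightarrow X$ is regular at $y$. It maps $y$ to $x$, so near $y$ we have $T_Y=\varepsilon''S''_Y$ and $S''_Y\le\dv b$.

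For some $k>0$ the sheaf $\cO_Y(-kT_Y)$ is invertible and globally generated. Take a section $b'\in\cO(Z)$ that generates it at $y$. Then
$$
k\varepsilon\le\ord_{\hat z}b'\le c\,\omega(b')=ck\varepsilon''\omega(S''_Y)\le ck\varepsilon''\omega(b).
$$
This is impossible for $\varepsilon''$ small enough.
\end{proof}

A \emph{rational chain} will mean a nonzero effective $1$-cycle on $X$, contracted by $f$, with connected support and rational components.

\begin{lemma}\label{limit}
Let $A\subset X$ be closed and $\lambda\in\R$. Consider the rational chains $R$ that meet $A$ and satisfy $L\cdot R\le\lambda$. Their union is a countable union of closed subsets of $X$.
\end{lemma}

\begin{proof}
The data are defined over a countable field. So these chains, each with a marked point, lie in countably many algebraic families. It suffices to treat a limit $x'$ of the marked points along a punctured nonsingular curve in the base of one family.

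After a finite base change, the chains over this curve are the images of finitely many trivial $\PP^1$-bundles. Their common image in $Z$ tends to $f(x')$. Since $f$ is proper, the maps to $X$ extend over the puncture after some blow-ups. The special fibres are trees of rational curves. None of them maps to a point, since otherwise the nearby fibres would map into an affine subset of $X$. Their images, counted with multiplicities, form a rational chain of the same degree. It contains $x'$ and meets $A$.
\end{proof}

\begin{theorem}
Let $(X/Z,B)$ satisfy {\rm(BIR)} and {\rm(WLF)}. Let $x\in E$ be a closed point at which {\rm(AMP)} or {\rm(NLC)} holds, and let $e=\dim_xf^{-1}(f(x))$. Then there are a prime divisor $P$ over $X$, with centre in $E$, and a rational chain $R$, which contains $x$ and meets the centre of $P$, such that
$$
a(X,B,P)-(K+B)\cdot R\le e+1 .
$$
\end{theorem}

\begin{proof}
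\emph{Step 1: the choice of $\Sigma$.} Take $Y$ and $y$ from Lemma~\ref{other}. There is a function $\phi\in\cO_{X,x}\setminus\cO_{Y,y}$. Let $U\subset X$ be the open set on which it is regular. We argue as in the proof of van der Waerden's purity theorem. Since $Y$ is $\Q$-factorial, we can replace it by an affine neighbourhood of $y$ on which
$$
\phi^k=\alpha/\beta,\qquad \alpha,\beta\in\cO(Y),\qquad \beta(y)=0,\qquad \codim\{\alpha=\beta=0\}\ge2,
$$
for some $k\ge1$. Let $\Sigma$ be the union of $\{\alpha=\beta=0\}$, the singular locus of $Y$, and the indeterminacy locus of $Y\dashrightarrow X$. Let $\Gamma\subset X\times Y$ be the closure of the graph. The equation $\alpha=\phi^k\beta$ shows that
\begin{equation}\label{purity}
(x',y')\in\Gamma,\quad x'\in U,\quad \beta(y')=0\quad\Longrightarrow\quad y'\in\Sigma .
\end{equation}

Choose $\delta$ vanishing on $\Sigma$ and on the inverse image of $f(E)$. By Chow's lemma and resolution of singularities, we can choose $\tY$ so that $\tY\to X$ is a morphism and the inverse image of $E$ is a union of divisors $D_j$. Put
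$$
\Theta=\sum_j\bigl(a(Y,B_Y,D_j)-a(X,B,D_j)\bigr)D_j .
$$
This is the pull-back of $K+B$ minus the pull-back of $K_Y+B_Y$. It is supported over $\Sigma$.

\emph{Step 2: a subvariety of codimension at most $e+1$.} Take an arc whose lift to $\tY$ is centred at a point over $(x,y)$. By Smoothing, after substituting a power of $t$, its class lies in a component $M$ of some $\bM_\mu$. Let $c_0\in\cC_M$ be the point $t=0$ over this class.

Let $\cC'\subset\cC_M\times X$ be the closure of the graph of $\cC_M\setminus\ev^{-1}\Sigma\to X$. It has pure dimension $\dim M+1$, and it maps to $\Gamma$. It contains $(c_0,x)$ by Lemma~\ref{model}.2.

In $\cC'\cap(\cC_M\times U)$, let $G$ be an irreducible component of $\{\beta\circ\ev=0\}$ through $(c_0,x)$. Then $\dim G\ge\dim M$. Let $W$ be the closure of the image of $G$ in $\cC_M$. By \eqref{purity}, $W\subset\ev^{-1}\Sigma\subset\{q=0\}$.

The fibre of $G\to W$ over $c_0$ lies in $f^{-1}(z)$, so its dimension at $(c_0,x)$ is at most $e$. Hence $\dim W\ge\dim M-e$. By the Dimension count, for a general point $(c,x')\in G$ the contact vector $\nu$ of the arc at $c$ satisfies
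\begin{equation}\label{count}
a(\nu)\le e+1 .
\end{equation}

\emph{Step 3: a rational chain through $x'$.} Take a pointed nonsingular curve $(T,0)\to(\cC',(c,x'))$ whose other points lie over $M^0_\mu$. The surface $S=\cC_M\times_MT$ is nonsingular. It has a section through the point $o=(c,0)$, and along this section the map $S\dashrightarrow X$ tends to $x'$. After shrinking $S$ around $o$, this is the only point of $S$ that maps to $\Sigma$.

Blow up $o$, and then further points over it, until we get a morphism $\widetilde S\to\tY$. The exceptional curves $C_i$ form a tree, whose image in $X$ contains $x'$. This image is not a point. Otherwise $S\to X$ would be regular at $o$, with value $x'\in U$. By \eqref{purity}, the curve $\{\beta\circ\ev=0\}$ through $o$ would then map to $\Sigma$.

Write the fibre of $\widetilde S$ over $0\in T$ as $C_0+\sum b_iC_i$. Here $C_0$ is the birational transform of the fibre of $S$, and all $b_i\ge1$. The direct image $R$ of $\sum b_iC_i$ in $X$ is a rational chain through $x'$.

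The pull-back of $\Theta$ to $\widetilde S$ is supported on the $C_i$, so it has zero intersection with the whole fibre. The $C_i$ are contracted in $Y$, so $\Theta\cdot C_i=-L\cdot C_i$. Therefore
$$
L\cdot R=\Theta\cdot C_0=\sum_j\nu_j\bigl(a(Y,B_Y,D_j)-a(X,B,D_j)\bigr).
$$
Since $B_Y\ge0$, we have $a(Y,B_Y,D_j)\le a_j$. Now \eqref{count} gives
$$
\sum_j\nu_j\,a(X,B,D_j)+L\cdot R\le e+1 .
$$

The point where $C_0$ meets the tree maps into $R\subset E$. So its image in $\tY$ lies on a divisor $D_j$ whose centre on $X$ is in $E$. This centre meets $R$, and $\nu_j\ge1$. All terms of the sum are nonnegative, because $(X,B)$ is log canonical. Hence
\begin{equation}\label{general}
a(X,B,D_j)+L\cdot R\le e+1 .
\end{equation}

\emph{Step 4: back to $x$.} For each $D_j$ with centre in $E$, let $G_j\subset G$ be the set of points whose image in $X$ lies on a rational chain that meets this centre and satisfies \eqref{general}. By Lemma~\ref{limit}, $G_j$ is a countable union of closed subsets. By Step~3, the $G_j$ cover a dense open subset of the irreducible variety $G$. Since $\C$ is uncountable, $G=G_j$ for some $j$. In particular $(c_0,x)\in G_j$, and we take $P=D_j$.
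\end{proof}

For an irreducible component $E'$ of $E$, let $l(E')$ be the infimum of $L\cdot C$ over the contracted curves $C$ that move in a family covering $E'$. The length $l$ is the least of the numbers $l(E')$.

\begin{corollary}\label{main}
Assume {\rm(BIR)}, {\rm(WLF)} and $E\ne\emptyset$. Then $d\ge a-1$, whether or not $f$ is projective. If $a>0$, or if $L$ is ample over $Z$, then every irreducible component $E'$ of $E$ satisfies
$$
\dim E'-\dim f(E')\ge a+l(E')-1 .
$$
In particular, $d\ge a+l-1$. If $L$ is ample and equality holds for $E'$, then $E'$ is covered by rational curves of degree $l(E')$ that meet the centre of a divisor computing $a$.
\end{corollary}

\begin{proof}
If $a=0$, then $d\ge1>a-1$. For the other statements, apply the Theorem at a very general point $x\in E'$. There $e=\dim E'-\dim f(E')$. A component $C$ of $R$ through $x$ lies in $E'$ and moves in a covering family. So $L\cdot R\ge L\cdot C\ge l(E')$, while $a(X,B,P)\ge a$. If $L$ is ample, equality forces $R=C$ and $a(X,B,P)=a$.
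\end{proof}

\begin{corollary}
Assume {\rm(BIR)} and {\rm(WLF)} with $B=0$. Through every point $x\in E$ there passes a contracted rational curve $C$ such that:
\begin{enumerate}
\item $-K\cdot C\le e$ if $X$ is canonical;
\item $-K\cdot C<e$ if $X$ is terminal and $f$ is small;
\item $-K\cdot C\le e-1$ if, in addition, $K$ is Cartier; and
\item $-K\cdot C\le e+1+\dim E-n$ if $X$ is nonsingular.
\end{enumerate}
\end{corollary}

\begin{proof}
In these four cases $a(X,0,P)$ is respectively $\ge1$, $>1$, $\ge2$ and $\ge n-\dim E$.
\end{proof}

For $e=1$, statements 1 and 2 are the bounds of \cite{Be} and \cite[Example~1]{Sh}. Statement 4 is the Ionescu--Wi\'sniewski inequality for birational contractions, here for any proper $f$ with $-K$ nef.

\begin{example}\label{linear}
Let $X$ be the total space of $\cO_{\PP^e}(-1)^{\oplus c}$, with $1\le c\le e+1$, and let $f$ contract the zero section $E$. Let $B=\theta S$, where $S$ is the sum of the first $c-1$ summands and $0\le\theta\le1$. Then
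$$
a=c-\theta,\qquad l=e+1-c+\theta .
$$
So equality holds in Corollary~\ref{main} for every $e\ge1$ and every real $a\in[0,e+1]$.
\end{example}

\begin{example}\label{weighted}
Equality also occurs on singular varieties without boundary. Let $X$ be the quotient of $(\C^{e+1}\setminus0)\times\C^c$ by $\C^*$, acting with weights
$$
(k,1,\dots,1;-1,\dots,-1),\qquad k\ge2,\quad 2\le c,\quad e\le c\le e+k .
$$
The contraction to the affine quotient is small, with $E=\PP(k,1,\dots,1)$. The lines through the vertex of $E$ give $l=(k+e-c)/k$.

The vertex is the only singular point of $X$. It is a cyclic quotient singularity of order $k$, and the ages of the nontrivial group elements are $(ej+c(k-j))/k$ for $0<j<k$. The least of them is
$$
a=\frac{e(k-1)+c}{k}\le c .
$$
Thus $a+l=e+1$. The case $e=1$, $k=c=2$ is Francia's flip, with $a=3/2$ and $l=1/2$ \cite[Example~3]{Sh}.
\end{example}

\begin{warning}
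The centre of $P$ need not contain $x$. In Example~\ref{weighted} with $c>e$, let $x$ be a nonsingular point. Every divisor whose centre lies in $E$ and contains $x$ has log discrepancy at least $c>e+1-l$.

Some condition like (AMP) or (NLC) is also needed to get a rational curve. Take the minimal resolution of a cone over an elliptic curve, with $B=E$. Then $L\equiv0$, and $E$ contains no rational curve.
\end{warning}

\begin{question}
If $E$ is reducible, does the inequality of Corollary~\ref{main} for $E'$ remain true with $a$ replaced by the minimal log discrepancy in $E'$?
\end{question}

\begin{question}
Suppose that $L$ is ample and equality holds for $E'$ in Corollary~\ref{main}. Is the normalization of each component of a general fibre of $E'\to f(E')$ a finite quotient of a weighted projective space? Compare the characterization of weighted projective spaces proposed in \cite{LZ}.
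\end{question}

\subsection*{List of notation and terminology}

\noindent $a(X,B,P)$, the log discrepancy of $(X,B)$ at a prime divisor $P$ over $X$

\smallskip\noindent $a$, the minimum of $a(X,B,P)$ over the divisors $P$ with centre in $E$

\smallskip\noindent $\nu$, $a(\nu)$, $\rho(\nu)$, the contact vector of an arc and its two weighted sums (Definition~1)

\smallskip\noindent $\cC$, $\ev$, the universal curve over $M_\mu$ and its map to $Y$ (Lemma~\ref{model})

\smallskip\noindent $d$, the least dimension of an irreducible component of $E$

\smallskip\noindent $e$, the dimension at $x$ of the fibre of $f$ through $x$

\smallskip\noindent $E$, the exceptional locus of $f$

\smallskip\noindent $\edim$, the expected dimension (Definition~2)

\smallskip\noindent $L$, the divisor $-(K+B)$

\smallskip\noindent $l(E')$, $l$, the length of a component $E'$ of $E$, and the least such length

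\smallskip\noindent $M_\mu$, $M^0_\mu$, $\bM_\mu$, the classes of all multiarcs, of those missing $\Sigma$, and of the smoothable ones

\smallskip\noindent rational chain, a nonzero connected effective contracted $1$-cycle with rational components

\end{document}
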